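\documentclass[leqno,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\tr}{\operatorname{trace}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact range of the hypergroup property\\ for the deltoid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

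\begin{document}
\maketitle

\begin{abstract}
We prove that the orthogonal polynomials of the deltoid model with parameter $\lambda>0$ have the hypergroup property if and only if $\lambda\ge1$, that is, if and only if the multiplicity of the $A_2$ root system is nonnegative. Bakry and Zribi had reached $\lambda\ge 5/2$. We deduce the sharp range for two families of type $G_2$. We also obtain positive product formulas for the hypergeometric and Bessel functions of type $A_2$, for every nonnegative multiplicity.
\end{abstract}

\section{Introduction}

An orthogonal basis $(f_n)$ has the hypergroup property when, after normalization at a suitable point, $f_n(x)f_n(y)$ is the integral of $f_n$ against a probability measure which does not depend on $n$. One can then list all the Markov operators which are diagonal in this basis (see Section~\ref{sec.hyp}). In dimension 1, Gasper~\cite{Gasper} determined the parameters for which the Jacobi polynomials have this property. Carlen, Geronimo and Loss~\cite{CGL} later gave an approach to his theorem through an auxiliary model on a larger space.

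In higher dimension, the natural candidates are the Heckman--Opdam polynomials attached to a root system and a multiplicity $k\ge0$. The property holds when they are the spherical functions of a compact symmetric space, and for some continuous series of type $BC$~\cite{RR}. Its analogue for Bessel functions is conjectured for all root systems and all $k\ge 0$~\cite{RV}. In type $A$, it is the positivity problem for the $\beta$-addition of spectra~\cite{GM}. The positivity of the Laplace representation of the eigenfunctions is now known in general~\cite{MS}, but the product formula is a different question.

The root system $A_2$ corresponds to Koornwinder's polynomials $R_{n,m}$ on the deltoid domain~\cite{Koorn}. They depend on a parameter $\lambda=1+3k>0$. The closest earlier work is that of Bakry and Zribi~\cite{BZ}. They constructed a 6-dimensional model and derived from it a real form of the hypergroup property for $\lambda\ge5/2$, that is $k\ge 1/2$. They also noted the flat case $\lambda=1$, and left the other values open.

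We settle all of them. Our main result, Theorem~\ref{thm.main}, is that \emph{the hypergroup property holds if and only if $\lambda\ge 1$}. For these values,
\[
\frac{R_{n,m}(Z_1)}{R_{n,m}(1)}\,\frac{R_{n,m}(Z_2)}{R_{n,m}(1)}=\int \frac{R_{n,m}}{R_{n,m}(1)}\,d(\delta_{Z_1}*\delta_{Z_2})
\]
for a probability measure $\delta_{Z_1}*\delta_{Z_2}$, whose support we identify, and which has a density when $\lambda>1$ and $Z_1,Z_2$ are interior points. The same method proves the conjectured product formula for the Bessel functions of type $A_2$ for all $k\ge0$, together with its hyperbolic version.

We follow the scheme of~\cite{CGL,BZ}, with a different auxiliary space: the $3\times3$ unistochastic matrices, equipped with measures which come from Dunkl's work on the intertwining operator of $S_3$~\cite{Dunkl,DZ}. This model, like that of~\cite{BZ}, ceases to be positive below $k=1/2$. The new point is that its projection on the deltoid remains positive. Up to an explicit factor, the projected density is a power series in $1-k$ with nonnegative coefficients, and this series converges for all $0<k\le1$. Using the sign of Taylor coefficients in this way is a classical device, going back to Pringsheim and Bernstein. The sign itself comes from the position of the real roots of a quartic polynomial along well chosen lines. Root systems of higher rank, and $G_2$ with two nonzero multiplicities, are not covered.

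Section~\ref{sec.hyp} recalls the hypergroup property and Section~\ref{sec.delt} the deltoid model. The auxiliary model is described in Section~\ref{sec.model}, and the positivity of its projection is proved in Section~\ref{sec.pos}. The main theorem is in Section~\ref{sec.main}. Section~\ref{sec.G2} deals with $G_2$, and Section~\ref{sec.nc} with the non compact cases.

\section{Hypergroup property and Markov sequences}\label{sec.hyp}

Let $X$ be a compact metric space and $\mu$ a probability measure with full support. Let $(f_n)$ be an orthogonal family of nonzero continuous functions, possibly complex valued, with $f_0=1$, whose linear span is dense in $C(X)$ and stable under conjugation.

A sequence $(c_n)$ is a \emph{Markov sequence} if $Kf_n=c_nf_n$ defines a positivity preserving operator on this span, with $K1=1$. Such an operator is a contraction for the uniform norm and extends to $C(X)$. In particular $|c_n|\le1$. It preserves $\mu$, so it is also a contraction of $L^2(\mu)$.

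Following~\cite{BH}, the family has the \emph{hypergroup property} at $x_0\in X$ if no $f_n$ vanishes at $x_0$ and if, with $\varphi_n=f_n/f_n(x_0)$, the sequence $(\varphi_n(x))$ is a Markov sequence for every $x\in X$. This forces
\begin{equation}\label{eq.max}
|f_n(x)|\le |f_n(x_0)|\qquad\text{for all $n$ and $x$.}
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem.hyp}
The hypergroup property holds at $x_0$ if and only if, for all $x,y\in X$, there is a probability measure $\delta_x*\delta_y$ such that
\[
\varphi_n(x)\varphi_n(y)=\int\varphi_n\,d(\delta_x*\delta_y)\qquad\text{for all }n.
\]
In this case, $\nu\mapsto(\int\varphi_n\,d\nu)_n$ is an affine bijection from the probability measures on $X$ onto the Markov sequences.
\end{lemma}

\begin{proof}
If $K_x$ is the operator with eigenvalues $\varphi_n(x)$, both conditions say that $f\mapsto K_xf(y)$ is a probability measure for every $y$. Averages of Markov sequences are Markov sequences. Conversely, if $K$ is Markov with eigenvalues $c_n$, then $\nu(f)=Kf(x_0)$ is a probability measure and $c_n=\nu(\varphi_n)$. It is determined by $(c_n)$, by density.
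\end{proof}

\section{The deltoid model}\label{sec.delt}

Let
\[
\T=\{x\in\C^3:\ |x_i|=1,\ x_1x_2x_3=1\},\qquad \chi(x)=\tfrac13(x_1+x_2+x_3).
\]
The set $\chi(\T)$ is the closure $\overline\Omega$ of the deltoid domain $\Omega$, and $\chi(x)$ determines $x$ up to a permutation. We call $x$ \emph{regular} if its coordinates are distinct, which means that $\chi(x)\in\Omega$. The points of $\overline\Omega$ of modulus $1$ are the three cusps $1,\omega,\bar\omega$, where $\omega=e^{2i\pi/3}$.

Recall that a second order operator $\LL$ without constant term has a square field operator $\Gamma(f,g)=\frac12(\LL(fg)-f\LL g-g\LL f)$, and satisfies the chain rule
\begin{equation}\label{eq.chain}
\LL\big(F(f_1,\dots,f_r)\big)=\sum_i\partial_iF\;\LL f_i+\sum_{i,j}\partial_{ij}^2F\;\Gamma(f_i,f_j).
\end{equation}
For $\lambda>0$, the deltoid operator is defined by
\begin{equation}\label{eq.delt}
\begin{cases}
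\Gamma(Z,Z)=\bar Z-Z^2,\quad \Gamma(\bar Z,\bar Z)=Z-\bar Z^2,\quad \Gamma(Z,\bar Z)=\frac12(1-Z\bar Z),\\
\LL Z=-\lambda Z,\quad \LL\bar Z=-\lambda\bar Z .
\end{cases}
\end{equation}
Throughout the paper,
\[
\lambda=1+3k .
\]
The operator $\LL$ is symmetric on polynomials for the probability measure $\mu^{(\lambda)}$ on $\Omega$ whose density is proportional to $\big(\Gamma(Z,\bar Z)^2-\Gamma(Z,Z)\Gamma(\bar Z,\bar Z)\big)^{k-1/2}$, see~\cite{Koorn,BZ}. With $\lambda_{n,m}=n^2+nm+m^2+3k(n+m)$, we have
\begin{multline}\label{eq.mon}
\LL(Z^n\bar Z^m)=-\lambda_{n,m}Z^n\bar Z^m+n(n-1)Z^{n-2}\bar Z^{m+1}\\
+nm\,Z^{n-1}\bar Z^{m-1}+m(m-1)Z^{n+1}\bar Z^{m-2}.
\end{multline}

The numbers $\lambda_{n,m}$ may coincide for different pairs, so we use the dominance order on $\N^2$. We write $(n',m')\preceq(n,m)$ if $(n-n',m-m')=i(2,-1)+j(-1,2)$ with $i,j\in\N$. Let $V_{n,m}$ be the span of the monomials $Z^{n'}\bar Z^{m'}$ with $(n',m')\preceq(n,m)$. It is stable under $\LL$. By the usual triangular relation between elementary and monomial symmetric polynomials, $V_{n,m}\circ\chi$ contains every symmetric function on $\T$ which is a linear combination of the products
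\begin{equation}\label{eq.prod}
x_{i_1}\cdots x_{i_n}\,x_{j_1}^{-1}\cdots x_{j_m}^{-1}.
\end{equation}

\begin{lemma}\label{lem.simple}
For $\lambda>0$, the eigenvalue $-\lambda_{n,m}$ of $\LL$ is simple in $V_{n,m}$. It has an eigenvector $R_{n,m}\in V_{n,m}$ with leading term $Z^n\bar Z^m$. The coefficients of $R_{n,m}$ are real rational functions of $k$, with no pole for $k>-1/3$.
\end{lemma}

\begin{proof}
By~\eqref{eq.mon}, $\LL$ is triangular. For $(n',m')\prec(n,m)$ and $i,j$ as above,
\[
\lambda_{n,m}-\lambda_{n',m'}=\tfrac32\big[\,i(n+n'+2k)+j(m+m'+2k)\,\big].
\]
This is positive if $n+n'\ge1$ and $m+m'\ge1$. If $n=n'=0$, then $j=2i>0$, $m-m'=3i$, and the difference is $3i(m+m'+3k)>0$. The case $m=m'=0$ is symmetric.
\end{proof}

For all but finitely many $k$, the number $\lambda_{n,m}$ differs from the eigenvalues in lower degree. So $R_{n,m}$ is orthogonal to the polynomials of lower degree, and by continuity this holds for all $k>-1/3$. The $R_{n,m}$ are therefore the polynomials of~\cite{Koorn}, where it is shown that they form an orthogonal basis of $L^2(\mu^{(\lambda)})$. For $k\ge0$ they are the Heckman--Opdam polynomials of type $A_2$, or the Jack polynomials in three variables. As functions on $\overline\Omega$, they satisfy
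\begin{equation}\label{eq.sym}
\overline{R_{n,m}(Z)}=R_{n,m}(\bar Z)=R_{m,n}(Z),\qquad R_{n,m}(\omega Z)=\omega^{n-m}R_{n,m}(Z).
\end{equation}
From~\eqref{eq.mon}, we get $R_{1,0}=Z$ and
\begin{equation}\label{eq.R30}
R_{3,0}=Z^3-\frac{6}{\lambda+5}Z\bar Z+\frac{2}{(\lambda+2)(\lambda+5)},\qquad\text{so that}\quad
\frac{R_{3,0}(0)}{R_{3,0}(1)}=\frac{2}{\lambda(\lambda+1)} .
\end{equation}

\section{A 4-dimensional model for the deltoid}\label{sec.model}

Let $\cA$ be the affine space of real $3\times3$ matrices whose rows and columns all sum to $1$. Its direction is denoted by $\cA_0$, and its Lebesgue measure by $dB=dB_{11}dB_{12}dB_{21}dB_{22}$. Consider the quadratic form
\[
H(a_1,a_2,a_3)=2(a_1a_2+a_1a_3+a_2a_3)-a_1^2-a_2^2-a_3^2=4a_1a_2-(a_3-a_1-a_2)^2 .
\]
By Heron's formula, $H$ is $16$ times the squared area of the triangle with sides $\sqrt{a_1},\sqrt{a_2},\sqrt{a_3}$, when this triangle exists. We set
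\[
Q(B)=H(B_{11}B_{21},B_{12}B_{22},B_{13}B_{23}),\qquad
\cU=\{B\in\cA:\ Q(B)>0,\ \text{all }B_{ij}>0\}.
\]
The set $\cU$ is open and bounded. The following facts are known (see~\cite{DZ}), and we include their short proofs.

\begin{lemma}\label{lem.Q}\leavevmode
\begin{enumerate}
\item $Q$ is invariant under permutations of the rows and of the columns.
\item $Q(B)\le0$ if an entry of $B$ vanishes, and $Q=0$ on the boundary of $\cU$.
\item For $N\in\cA_0$, the polynomial $r\mapsto Q(B+rN)$ has degree at most $4$, and its coefficient of $r^4$ is $-(N_{11}N_{22}-N_{12}N_{21})^2$.
\item $\overline\cU$ is the set of matrices $(|u_{ij}|^2)$ with $u\in U(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, only the exchange of rows 2 and 3 needs an argument. Let $b$ be the first row, $a_p=b_pB_{2p}$ and $c_p=b_p(1-b_p)$. The exchange replaces $a$ by $c-a$. We have $c_2+c_3-c_1=2b_2b_3$, and similarly for the other indices. Hence the polar form of $H$ satisfies $H(c,a)=2b_1b_2b_3$ and $H(c,c)=4b_1b_2b_3$, so $H(c-a)=H(a)$.

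Item 2 follows from 1 and $H(0,a_2,a_3)=-(a_2-a_3)^2$. Item 3 follows from the second expression of $H$, since $N_{13}N_{23}=(N_{11}+N_{12})(N_{21}+N_{22})$.

If $B\in\cU$, the numbers $\sqrt{B_{1p}B_{2p}}$ are the sides of a triangle. We can therefore give phases to the numbers $\sqrt{B_{1p}}$, $\sqrt{B_{2p}}$ so as to obtain two orthonormal rows, and complete them into a unitary matrix $u$. Then $B=(|u_{ij}|^2)$. Conversely, $Q(|u_{ij}|^2)$ is a nonnegative real analytic function on $U(3)$, not identically zero. It is thus positive on a dense set, on which $(|u_{ij}|^2)\in\cU$ by 2. Taking closures gives 4.
\end{proof}

We now choose coordinates. Let $\{i,j,l\}=\{1,2,3\}$ with $i<j$. Denote by $b$ the row $l$ of $B$, and let $d_p=B_{ip}-B_{jp}$. Assume that the $b_p$ are positive. Then the numbers $1-b_p$ are the sides of a triangle of area $\sqrt{b_1b_2b_3}$. Choose, measurably in $b$, vectors $v_p\in\R^2$ with $v_1+v_2+v_3=0$ and $|v_p|=1-b_p$. Their Gram matrix is
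\begin{equation}\label{eq.G}
G_{pq}=2(1-2b_p)\delta_{pq}+b_pb_q+b_p+b_q-1 .
\end{equation}
Since $\sum d_p=0$, there is a unique $\xi\in\R^2$ with $d_p=\langle\xi,v_p\rangle$, and
\[
4B_{ip}B_{jp}=|v_p|^2-\langle\xi,v_p\rangle^2 .
\]
For any quadratic form $g$ on $\R^2$, we have $H(g(v_1),g(v_2),g(v_3))=4\det(g)\det(v_1,v_2)^2$. Since $\det(v_1,v_2)^2=4b_1b_2b_3$, we find
\begin{equation}\label{eq.coord}
Q=b_1b_2b_3\,(1-|\xi|^2),\qquad dB=\tfrac12\sqrt{b_1b_2b_3}\;db_1\,db_2\,d\xi .
\end{equation}
In these coordinates, $\cU$ is the product of the open simplex and the open unit disc. In particular $0<Q<1$ on $\cU$, and for $k>1/2$,
\begin{equation}\label{eq.mass}
\int_\cU Q^{k-3/2}\,dB=\frac{\pi\,\Gamma(k)^3}{(2k-1)\,\Gamma(3k)},
\end{equation}
where $\Gamma$ with one argument is Euler's function.

For $k>1/2$, we denote by $\E_k$ the expectation for the probability measure on $\cU$ proportional to $Q^{k-3/2}dB$. This is the family of measures of~\cite{Dunkl,DZ}. Under it, $b$ has the Dirichlet law with parameters $(k,k,k)$, and $\xi$ is independent of $b$, with density proportional to $(1-|\xi|^2)^{k-3/2}$.

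\begin{lemma}\label{lem.rat}
For a polynomial $F$ on $\cA$, the function $k\mapsto\E_k(F)$ is rational, with no pole in $\{\Re k>0\}$.
\end{lemma}

\begin{proof}
Write $F$ as a polynomial in $(b,d)$. The law of $\xi$ is rotation invariant. So, given $b$, the moments of $d$ of odd order vanish, and those of order $2r$ are polynomials in the $G_{pq}$ multiplied by $\E_k|\xi|^{2r}=r!/(k+\frac12)_r$. It remains to use $\E_k(\prod b_p^{r_p})=\prod(k)_{r_p}/(3k)_{r_1+r_2+r_3}$.
\end{proof}

This defines the linear form $\E_k$ on polynomials whenever $\Re k>0$. It is not positive for $0<k<1/2$, since $\E_k(Q)=\frac{2k-1}{2k+1}\,\E_k(b_1b_2b_3)<0$.

For $x,y\in\T$, the projection onto the deltoid is the affine map
\[
\Phi_{x,y}(B)=\frac13\sum_{i,p}x_iB_{ip}y_p .
\]
If we identify $x$ and $y$ with diagonal matrices, Lemma~\ref{lem.Q} gives
\begin{equation}\label{eq.supp}
\Phi_{x,y}(\overline\cU)=\{\tfrac13\tr(xuyu^*):\ u\in U(3)\}\subset\overline\Omega .
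\end{equation}

Next, we lift $\LL$. With $D_{ij}=x_i\partial_{x_i}-x_j\partial_{x_j}$, define on the regular part of $\T$
\[
\LL_x=-\frac12\sum_{i<j}\Big(D_{ij}^2+3k\,\frac{x_i+x_j}{x_i-x_j}\,D_{ij}\Big).
\]
In the coordinates $(b,\xi)$ attached to the pair $i<j$, let
\[
\cL_{ij}=\sum_{r,s=1}^2(\delta_{rs}-\xi_r\xi_s)\,\partial_{\xi_r}\partial_{\xi_s}-2k\sum_{r=1}^2\xi_r\partial_{\xi_r}.
\]
It acts at fixed $b$, with $\cL_{ij}d_p=-2k\,d_p$ and $\Gamma_{ij}(d_p,d_q)=G_{pq}-d_pd_q$. With $w=(1-|\xi|^2)^{k-3/2}$, we have $w\,\cL_{ij}F=\operatorname{div}\big(w\,(\mathrm{Id}-\xi\xi^T)\nabla F\big)$. The flux of this vector field vanishes at the boundary of the disc when $k>1/2$. Hence, for any polynomial $F$,
\begin{equation}\label{eq.inv}
\E_k(\cL_{ij}F)=0 .
\end{equation}
Finally, we define a real operator in the variables $(x,B)$ by
\[
\hat\LL=\LL_x+\sum_{i<j}c_{ij}\,\cL_{ij},\qquad c_{ij}=-\frac{3x_ix_j}{(x_i-x_j)^2}=\frac{3}{|x_i-x_j|^2}.
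\]

\begin{proposition}\label{prop.lift}
For $y\in\T$ and any polynomial $f$ in $(Z,\bar Z)$, we have
\[
\hat\LL\big(f\circ\Phi_{x,y}\big)=(\LL f)\circ\Phi_{x,y}.
\]
In particular, taking $y=(1,1,1)$, we have $\LL_x(f\circ\chi)=(\LL f)\circ\chi$.
\end{proposition}

\begin{proof}
By~\eqref{eq.chain}, it is enough to show that $Z=\Phi_{x,y}(B)$ satisfies~\eqref{eq.delt} for $\hat\LL$ and its square field operator $\hat\Gamma$. As $\hat\LL$ is real, we only compute $\hat\LL Z$, $\hat\Gamma(Z,Z)$ and $\hat\Gamma(Z,\bar Z)$.

Set $z=By$ and $e=y_1+y_2+y_3=z_1+z_2+z_3$. Then
\[
3Z=\sum_p x_pz_p=x_lz_l+\tfrac12(x_i+x_j)(e-z_l)+\tfrac12(x_i-x_j)(z_i-z_j),
\]
where $z_l=\sum b_py_p$ and $z_i-z_j=\sum d_py_p$. So $\cL_{ij}(3Z)=-k(x_i-x_j)(z_i-z_j)$. On the other hand, the identity
\[
\frac{x_i+x_j}{x_i-x_j}(x_iz_i-x_jz_j)=x_iz_i+x_jz_j+\frac{2x_ix_j(z_i-z_j)}{x_i-x_j}
\]
gives
\[
\LL_x(3Z)=-3(1+3k)Z-3k\sum_{i<j}\frac{x_ix_j(z_i-z_j)}{x_i-x_j}.
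\]
The last sum cancels with $\sum c_{ij}\cL_{ij}(3Z)$, and $\hat\LL Z=-\lambda Z$.

Since $y\in\T$, we have $y_p^2=ey_p-\bar e+\bar y_p$ and $\sum y_p^2=e^2-2\bar e$. From~\eqref{eq.G} we then obtain
\[
\sum_{p,q}G_{pq}y_py_q=(e-z_l)^2-4\bar z_l,\qquad
\sum_{p,q}G_{pq}y_p\bar y_q=2+2|z_l|^2-|e-z_l|^2 .
\]
As $e-z_l=z_i+z_j$, it follows that
\begin{align*}
\Gamma_{ij}(z_i-z_j,z_i-z_j)&=4(z_iz_j-\bar z_l),\\
\Gamma_{ij}(z_i-z_j,\bar z_i-\bar z_j)&=2\big(1+|z_l|^2-|z_i|^2-|z_j|^2\big).
\end{align*}
Using $x_ix_j=\bar x_l$ and writing $S=\sum|z_p|^2$, we conclude that
\begin{align*}
9\,\hat\Gamma(Z,Z)&=-\frac12\sum_{i<j}(x_iz_i-x_jz_j)^2-3\sum_{i<j}x_ix_j(z_iz_j-\bar z_l)=-9Z^2+9\bar Z,\\
9\,\hat\Gamma(Z,\bar Z)&=\frac12\sum_{i<j}|x_iz_i-x_jz_j|^2+\frac32(3-S)\\
&=\frac12(3S-9Z\bar Z)+\frac32(3-S)=\frac92(1-Z\bar Z).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop.formula}
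Let $k>0$. Then $R_{n,m}(1)\neq0$, and $\varphi_{n,m}=R_{n,m}/R_{n,m}(1)$ satisfies
\begin{equation}\label{eq.formula}
\varphi_{n,m}(\chi(x))\;\varphi_{n,m}(\chi(y))=\E_k\big(\varphi_{n,m}\circ\Phi_{x,y}\big),\qquad x,y\in\T .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $k>1/2$, and fix $y$. For a polynomial $f$, the function $x\mapsto\E_k(f\circ\Phi_{x,y})$ is a Laurent polynomial. It is symmetric, because the measure is invariant under permutations of the rows. It can therefore be written $(Kf)\circ\chi$ for a polynomial $Kf$. If $f=Z^n\bar Z^m$, it is a combination of the products~\eqref{eq.prod}. Hence $K$ preserves each space $V_{n,m}$.

Taking expectations in Proposition~\ref{prop.lift} and using~\eqref{eq.inv}, we get $\LL K=K\LL$. By Lemma~\ref{lem.simple}, $KR_{n,m}=cR_{n,m}$ for a constant $c$. At $x=(1,1,1)$, the map $\Phi_{x,y}$ is constant and equal to $\chi(y)$, so $cR_{n,m}(1)=R_{n,m}(\chi(y))$. Thus
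\[
R_{n,m}(1)\;\E_k(R_{n,m}\circ\Phi_{x,y})=R_{n,m}(\chi(x))\,R_{n,m}(\chi(y)).
\]
Both sides are rational in $k$, with no pole for $k>0$. So the identity holds for all $k>0$. Since $R_{n,m}$ is not identically zero, it shows that $R_{n,m}(1)\ne0$.
\end{proof}

\section{Positivity of the projected model}\label{sec.pos}

For $k>1/2$, formula~\eqref{eq.formula} is already a positive product formula. We now show that $f\mapsto\E_k(f\circ\Phi_{x,y})$ stays positive for all $k>0$. We write
\[
k=1-\tau,\qquad C(k)=\int_{-1}^1(1-t^2)^{k-3/2}dt=\frac{\sqrt\pi\;\Gamma(k-\frac12)}{\Gamma(k)}\quad(k>\tfrac12).
\]
By~\eqref{eq.mass}, for $k>1/2$ and any polynomial $F$,
\begin{equation}\label{eq.M}
\frac1{C(k)}\int_\cU F\,Q^{k-3/2}dB=M(k)\,\E_k(F),\qquad\text{where}\quad
M(k)=\frac{\sqrt\pi\;\Gamma(k)^4}{2\,\Gamma(k+\frac12)\,\Gamma(3k)} .
\end{equation}
The function $M$ is positive for $k>0$. By Lemma~\ref{lem.rat}, the right-hand side of~\eqref{eq.M} is holomorphic in the disc $|\tau|<1$.

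We call \emph{positive series} a function of $\tau\in[0,1/2)$ of the form $\sum_{j\ge0}a_j\tau^j$ with $a_j\in[0,\infty]$. By Tonelli's theorem, this class is stable under products, under countable sums, and under integration over a parameter on which the coefficients depend measurably. We start with an integral on a segment.

\begin{lemma}\label{lem.chord}
Let $0\le\alpha\le\beta\le1$ and $0<q_0\le1$. Then
\[
\frac1{C(k)}\int_{-1}^1\big[q_0(1-t^2)(1-\alpha t)(1-\beta t)\big]^{k-3/2}(1-\alpha t)\,dt
\]
is a positive series, whose coefficients are measurable in $(q_0,\alpha,\beta)$.
\end{lemma}

\begin{proof}
First, $q_0^{k-3/2}=q_0^{-1/2}e^{\tau\log(1/q_0)}$ is a positive series. Next, for $|t|<1$,
\[
(1-\alpha t)^{k-1/2}(1-\beta t)^{k-3/2}
=\exp\sum_{j\ge1}\frac{t^j}{j}\Big(\frac{\beta^j-\alpha^j}{2}+\tau(\beta^j+\alpha^j)\Big).
\]
This is a power series in $(t,\tau)$ whose coefficients are nonnegative, and are polynomials in $(\alpha,\beta)$. We may replace it in the integral by its even part in $t$, and then integrate term by term. It remains to observe that
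\[
\frac1{C(k)}\int_{-1}^1t^{2j}(1-t^2)^{k-3/2}dt=\frac{(\frac12)_j}{(k)_j}=(\tfrac12)_j\prod_{i=1}^j\frac1{i-\tau}
\]
is a positive series.
\end{proof}

In the rest of this section, $x$ and $y$ are regular, and $\Phi=\Phi_{x,y}:\cA\to\C$. Our aim is to cut the fibres of $\Phi$ in $\cU$ into segments to which Lemma~\ref{lem.chord} applies.

Three distinct points of a circle are not collinear. So $\eta\mapsto x\cdot\eta=\sum x_i\eta_i$ is a real linear isomorphism from $\{\eta\in\R^3:\sum\eta_i=0\}$ onto $\C$, and the same holds for $y$. A nonzero $N\in\cA_0$ with $N_{11}N_{22}=N_{12}N_{21}$ has the form $N_{ip}=\eta_i\eta'_p$ with $\sum\eta_i=\sum\eta'_p=0$. The linear part of $\Phi$ maps it to $\frac13(x\cdot\eta)(y\cdot\eta')\neq0$. Therefore $\Phi$ is onto, its fibres
\[
\cA_Z=\Phi^{-1}(Z)
\]
are parallel planes, and by Lemma~\ref{lem.Q} the part of degree $4$ of $Q$ is negative in every direction of these planes. In particular, $\cA_Z\cap\{Q\ge0\}$ is compact. The next lemma shows that this set always extends beyond $\overline\cU$, apart from exceptional values of $Z$.

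\begin{lemma}\label{lem.ext}
There is a union $\Sigma\subset\C$ of three segments such that, for $Z\notin\Sigma$, the plane $\cA_Z$ contains a matrix $B$ with $Q(B)=0$ which has a negative entry.
\end{lemma}

\begin{proof}
For $p$ in the plane $\Pi=\{p\in\R^3:\sum p_i=1\}$, define $B(p)\in\cA$ by
\[
B(p)_{ij}=(1-4p_i)\,\delta_{ij}+4p_ip_j .
\]
When $p$ lies in the triangle $T=\{p\in\Pi:\ \text{all }p_i\ge0\}$, these are the squared entries of an orthogonal reflection. For any $p\in\Pi$, the three products which define $Q(B(p))$ are $4p_1p_2\,c_i^2$, where $(c_1,c_2,c_3)=(1-2p_1,1-2p_2,-2p_3)$. Since $c_1+c_2+c_3=0$, we have $Q(B(p))=0$.

Consider the map $\Psi:\Pi\to\C$ given by
\[
\Psi(p)=\Phi(B(p))=\frac43(x\cdot p)(y\cdot p)+\frac13\sum_ix_iy_i(1-4p_i).
\]
The affine bijections $p\mapsto x\cdot p$ and $p\mapsto y\cdot p$ from $\Pi$ to $\C$ may be assumed to have the same orientation. Otherwise we exchange $y_1$ and $y_2$, which amounts to exchanging two columns and does not affect the statement. On a large circle of $\Pi$, the product term dominates, and the winding number of $\Psi$ around a given point $Z$ is $\pm2$.

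On the side $\{p_3=0\}$ of $T$, we have $B(p)=(1-t)\,\mathrm{Id}+tP_{12}$, where $t=4p_1p_2$ and $P_{12}$ is the matrix of the transposition. So $\Psi$ runs along a segment and comes back along the same segment. The same happens on the two other sides. Let $\Sigma=\Psi(\partial T)$. For $Z\notin\Sigma$, the winding number of $\Psi|_{\partial T}$ around $Z$ is $0$.

The two winding numbers differ, so $\Psi(p)=Z$ for some $p\notin T$. Such a point has a negative coordinate $p_i$ and a positive coordinate $p_j$, and then $B(p)_{ij}=4p_ip_j<0$.
\end{proof}

Let $\sigma_Z$ be the Lebesgue measure on $\cA_Z$, normalized so that $dB=d\sigma_Z\,dZ$, where $dZ$ is the Lebesgue measure on $\C$.

\begin{lemma}\label{lem.fibre}
For $Z\notin\Sigma$, the function
\[
I(\tau,Z)=\frac1{C(k)}\int_{\cA_Z\cap\,\cU}Q^{k-3/2}\,d\sigma_Z
\]
is a positive series.
\end{lemma}

\begin{proof}
Let $(i,j)$ be the position of the negative entry given by Lemma~\ref{lem.ext}. Choose a point $B^0$ which minimizes $B_{ij}$ on the compact set $\cA_Z\cap\{Q\ge0\}$. Then $B^0_{ij}<0$. We use polar coordinates $B=B^0+rN$ in $\cA_Z$, in which $d\sigma_Z$ is a constant multiple of $r\,dr\,dN$. Since $B_{ij}>0$ on $\cU$, only the unit vectors $N$ with $N_{ij}>0$ contribute.

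Fix such a direction, and let $q(r)=Q(B^0+rN)$. This polynomial has degree $4$ and a negative leading coefficient. By the minimality of $B^0$, we have $q(r)<0$ for all $r<0$. As $q(0)\ge0$, it follows that $q(0)=0$.

Let $(r_1,r_2)$ be a connected component of $\{r:\ B^0+rN\in\cU\}$. We have $r_1>0$, because $B_{ij}\ge0$ on $\overline\cU$, and $q(r_1)=q(r_2)=0$ by Lemma~\ref{lem.Q}. The fourth root $c$ of $q$ is then real, and
\[
q(r)=\kappa\,r\,(r-c)(r-r_1)(r_2-r),\qquad\kappa>0 .
\]
We have $c\ge0$ since $q$ has no negative root, and $c\le r_1$ since $q>0$ on $(r_1,r_2)$. In particular, $r_1$ and $r_2$ are the two largest roots of $q$. So there is at most one such component, and $r_1,r_2,c$ are measurable functions of $N$.

Put $r_0=(r_1+r_2)/2$, $h=(r_2-r_1)/2$ and $r=r_0-ht$. Then
\[
r=r_0(1-\alpha t),\qquad q(r)=q(r_0)(1-t^2)(1-\alpha t)(1-\beta t),
\]
with $\alpha=h/r_0$ and $\beta=h/(r_0-c)$. The inequalities $0\le c\le r_1$ give $0<\alpha\le\beta\le1$, and $0<q(r_0)<1$ by~\eqref{eq.coord}. By Lemma~\ref{lem.chord}, $C(k)^{-1}\int_{r_1}^{r_2}q(r)^{k-3/2}\,r\,dr$ is a positive series. We conclude by integrating in $N$.
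\end{proof}

Write $I(\tau,Z)=\sum_ja_j(Z)\tau^j$. By~\eqref{eq.M}, $I(1/4,Z)$ is finite for almost every $Z$. For such $Z$, the $a_j(Z)$ are finite, and are obtained from $I(\cdot,Z)$ as iterated limits of difference quotients at $\tau=0$. They are thus measurable in $Z$. They vanish outside the open set $\Phi(\cU)$, and $a_0=I(0,\cdot)$ is positive on $\Phi(\cU)$.

\begin{proposition}\label{prop.pos}
Let $x,y$ be regular and $k>0$. There is a probability density $\rho_k$, which is zero outside $\Phi(\cU)$ and positive almost everywhere on $\Phi(\cU)$, such that
\[
\E_k(f\circ\Phi)=\int f\rho_k\,dZ
\]
for every polynomial $f$. For $0<k\le1$, it is given by
\begin{equation}\label{eq.dens}
\rho_k(Z)=\frac1{M(k)}\sum_{j\ge0}a_j(Z)\,(1-k)^j .
\end{equation}
\end{proposition}

\begin{proof}
For $k>1$, we take the density of the image under $\Phi$ of the measure which defines $\E_k$.

Now let $f$ be a polynomial which is nonnegative on $\Phi(\overline\cU)$. By~\eqref{eq.M}, Lemma~\ref{lem.fibre} and Tonelli's theorem,
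\begin{equation}\label{eq.series}
M(1-\tau)\,\E_{1-\tau}(f\circ\Phi)=\sum_{j\ge0}\tau^j\int f\,a_j\,dZ\qquad\text{for }0\le\tau<\tfrac12 .
\end{equation}
The left-hand side is holomorphic in the unit disc. So the coefficients on the right are finite, and they are its Taylor coefficients at $0$. Consequently the series converges, and~\eqref{eq.series} holds, for all $0\le\tau<1$.

By Tonelli's theorem again, $\E_k(f\circ\Phi)=\int f\rho_k\,dZ$ for $0<k\le1$, with $\rho_k$ as in~\eqref{eq.dens}. The choice $f=1$ shows that $\rho_k$ is a probability density. The formula extends to all polynomials by linearity, since a real polynomial becomes nonnegative on $\Phi(\overline\cU)$ after adding a constant.
\end{proof}

\section{Hypergroup property for the deltoid model}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $\lambda>0$.
\begin{enumerate}
\item If $\lambda\ge1$, the basis $(R_{n,m})$ has the hypergroup property at each of the three cusps, and at no other point. In particular, for $Z_1,Z_2\in\overline\Omega$, there is a unique probability measure $\delta_{Z_1}*\delta_{Z_2}$ on $\overline\Omega$ such that
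\begin{equation}\label{eq.main}
\varphi_{n,m}(Z_1)\,\varphi_{n,m}(Z_2)=\int\varphi_{n,m}\,d(\delta_{Z_1}*\delta_{Z_2})\qquad\text{for all }n,m,
\end{equation}
where $\varphi_{n,m}=R_{n,m}/R_{n,m}(1)$.
\item If $\lambda>1$, $Z_1=\chi(x)$ and $Z_2=\chi(y)$, the support of this measure is
\[
\{\tfrac13\tr(xuyu^*):\ u\in U(3)\},
\]
whatever the value of $\lambda$. When $Z_1,Z_2\in\Omega$, the measure has the density $\rho_k$ of Proposition~\ref{prop.pos}.
\item If $\lambda<1$, the hypergroup property holds at no point of $\overline\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k>0$. When $x$ and $y$ are regular, formula~\eqref{eq.main} and item 2 follow from Propositions~\ref{prop.formula} and~\ref{prop.pos}, together with~\eqref{eq.supp}.

Suppose that one of them is not regular. The statements are symmetric in $x$ and $y$, so we may assume that $x_1=x_2$. Then $\Phi_{x,y}(B)$ depends only on the third row $b$ of $B$. For every $k>0$, the form $\E_k$ acts on polynomials in $b$ as the Dirichlet law with parameters $(k,k,k)$, because the moments of this law are rational in $k$. So $\delta_{Z_1}*\delta_{Z_2}$ is the image of this law. Its support is the image of the closed simplex, which is $\Phi_{x,y}(\overline\cU)$.

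For $k=0$, the operator $\LL_x$ is a flat Laplacian on $\T$, and $\varphi_{n,m}\circ\chi$ is the average of the monomial $x_1^nx_3^{-m}$ over the permutations of $x$. Then~\eqref{eq.main} holds with the law of $\frac13\sum x_iy_{s(i)}$, where $s$ is a uniform random permutation.

In all these cases, uniqueness follows from the density of polynomials. Lemma~\ref{lem.hyp} gives the hypergroup property at $1$, and the rotation invariance~\eqref{eq.sym} gives it at $\omega$ and $\bar\omega$.

Conversely, let $\lambda>0$ and assume that the property holds at $Z_0$. Applying~\eqref{eq.max} to $R_{1,0}=Z$, we see that $Z_0$ is a cusp. Then $R_{3,0}(Z_0)=R_{3,0}(1)$. By~\eqref{eq.max} and~\eqref{eq.R30}, we get $\lambda(\lambda+1)\ge2$, that is $\lambda\ge1$.
\end{proof}

With Lemma~\ref{lem.hyp}, this solves the Markov sequence problem.

\begin{corollary}\label{cor.markov}
For $\lambda\ge1$, the Markov sequences of the basis $(R_{n,m})$ are exactly the sequences $\int\varphi_{n,m}\,d\nu$, where $\nu$ is a probability measure on $\overline\Omega$. The measure $\nu$ is unique, and the extremal Markov sequences are the $(\varphi_{n,m}(Z))$ with $Z\in\overline\Omega$.
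\end{corollary}

\begin{remark}\rm
The results of~\cite{BZ} are stated in the real basis $(\Re R_{n,m},\Im R_{n,m})$. For $n\ne m$, these two functions are orthogonal and have the same norm, since $R_{n,m}\perp R_{m,n}$. Let $K_\nu$ be the Markov operator of Corollary~\ref{cor.markov}, and write $\int\varphi_{n,m}\,d\nu=a+ib$. Then
\[
K_\nu\Re R_{n,m}=a\Re R_{n,m}-b\Im R_{n,m},\qquad K_\nu\Im R_{n,m}=b\Re R_{n,m}+a\Im R_{n,m}.
\]
So all four matrix entries are known, including when $n\equiv m\pmod 3$.

Moreover, with $Sf(Z)=f(\bar Z)$, the operator $K=SK_\nu$ is a symmetric Markov operator which commutes with $\LL$ and satisfies $Kf(1)=\int f\,d\nu$. Thus, for $\lambda\ge1$, every probability measure $\nu$ occurs in the representation of symmetric Markov operators given in~\cite[Section~6]{BZ}. For $\lambda<1$, the Dirac mass at $0$ does not occur, because by~\eqref{eq.R30} it would give a contraction with a diagonal entry larger than $1$.
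\end{remark}

\section{Projection of the deltoid model and the $G_2$ root system}\label{sec.G2}

The polynomials of type $G_2$ depend on two multiplicities $k_1$ and $k_2$, attached to the short and the long roots. In the notation of~\cite[Section~7]{BZ}, the exponents of the measure are $\alpha_i=k_i-\frac12$. When one multiplicity vanishes, the model is a quotient of the deltoid model.
\begin{itemize}
\item For $(k_1,k_2)=(0,k)$, the basis consists of the $\Re R_{n,m}$ with $n\ge m$, on the quotient of $\overline\Omega$ by $Z\mapsto\bar Z$.
\item For $(k_1,k_2)=(k,0)$, it consists of the $\Re R_{n,m}$ with $n\ge m$ and $n\equiv m\pmod3$, on the quotient of $\overline\Omega$ by the group generated by $Z\mapsto\bar Z$ and $Z\mapsto\omega Z$.
\end{itemize}
Both families are treated in~\cite{BZ} for $k\ge1/2$.

\begin{corollary}
Let $k>-1/3$. Each of these two families has the hypergroup property at the image of the point $1$ if and only if $k\ge0$.
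\end{corollary}

\begin{proof}
Let $k\ge0$ and $\psi=\Re\varphi_{n,m}$. By~\eqref{eq.sym} and~\eqref{eq.main},
\[
\psi(Z_1)\psi(Z_2)=\int\psi\;d\big(\tfrac12\,\delta_{Z_1}*\delta_{Z_2}+\tfrac12\,\delta_{Z_1}*\delta_{\bar Z_2}\big).
\]
We take the image of this measure in the quotient and apply Lemma~\ref{lem.hyp}. If $k<0$, the function $\Re R_{3,0}$, which belongs to both families, violates~\eqref{eq.max} by~\eqref{eq.R30}.
\end{proof}

We have no result on the general two-parameter family, with $k_1k_2\ne0$.

\section{The non compact cases}\label{sec.nc}

Let $\mathfrak a=\{s\in\R^3:\sum s_i=0\}$, with closed Weyl chamber $\mathfrak a_+$ and fundamental weights $\varpi_1,\varpi_2$. For $k\ge0$ and $\zeta\in\mathfrak a_\C$, let $F_\zeta$ be the Heckman--Opdam hypergeometric function and $J_\zeta$ the Bessel function of type $A_2$, both equal to $1$ at the origin. We regard $\varphi_{n,m}$ as a polynomial in two independent variables, and set $\theta(s)=\frac13(\sum e^{s_i},\sum e^{-s_i})$. We use three known facts.
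\begin{itemize}
\item $F_\zeta(s)$ is continuous in $(\zeta,s)$, symmetric in $s$ and entire in $\zeta$, and it satisfies $|F_\zeta(s)|\le\sqrt6\,e^{|\Re\zeta|\,|s|}$ \cite[Proposition~6.1]{Opdam}.
\item $F_{(n+k)\varpi_1+(m+k)\varpi_2}=\varphi_{n,m}\circ\theta$ for $n,m\in\N$ \cite{HS}.
\item $F_{\zeta/\varepsilon}(\varepsilon s)\to J_\zeta(s)$ as $\varepsilon\to0$, locally uniformly in $s$ \cite{dJ}.
\end{itemize}

\begin{theorem}\label{thm.nc}
Let $k\ge0$ and $s,s'\in\mathfrak a_+$. There are compactly supported probability measures $\nu_{s,s'}$ and $\nu^0_{s,s'}$ on $\mathfrak a_+$ such that, for all $\zeta\in\mathfrak a_\C$,
\[
F_\zeta(s)F_\zeta(s')=\int F_\zeta\,d\nu_{s,s'},\qquad J_\zeta(s)J_\zeta(s')=\int J_\zeta\,d\nu^0_{s,s'} .
\]
\end{theorem}

\begin{proof}
For $k=0$, both functions are symmetrized exponentials and the result is clear. Let $k>0$. Put $x_i=e^{s_i}$, $y_i=e^{s_i'}$, and
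\[
\Phi(B)=\frac13\Big(\sum_{i,p}x_iB_{ip}y_p,\ \sum_{i,p}x_i^{-1}B_{ip}y_p^{-1}\Big)\in\R^2 .
\]
Formula~\eqref{eq.formula} is an identity between Laurent polynomials, so it extends to these values of $x$ and $y$:
\[
\varphi_{n,m}(\theta(s))\,\varphi_{n,m}(\theta(s'))=\E_k(\varphi_{n,m}\circ\Phi).
\]
If $B=(|u_{ij}|^2)$, then $\Phi(B)=\theta(r)$, where $r\in\mathfrak a_+$ lists the logarithms of the eigenvalues of the positive definite matrix $x^{1/2}uyu^*x^{1/2}$. Hence $\Phi(\overline\cU)\subset\theta(X)$, where
\[
X=\{r\in\mathfrak a_+:\ \|r\|_\infty\le\|s\|_\infty+\|s'\|_\infty\}.
\]
The map $\theta$ is a homeomorphism from $X$ onto $\theta(X)$.

Here parallel lines can replace the pencil of Lemma~\ref{lem.fibre}. Choose nonzero $\eta,\eta'\in\mathfrak a$ with $\sum x_i\eta_i=0$ and $\sum y_p^{-1}\eta'_p=0$, and let $N_{ip}=\eta_i\eta'_p$. On every line of direction $N$, the map $\Phi$ is constant, and $Q$ has degree at most $3$ by Lemma~\ref{lem.Q}. Each component of the intersection of such a line with $\cU$ can therefore be parametrized affinely by $t\in(-1,1)$ so that
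\[
Q=q_0(1-t^2)(1-\beta t),\qquad 0<q_0<1,\quad 0\le\beta\le1 .
\]

Let $f$ be a polynomial which is nonnegative on $\theta(X)$. By Lemma~\ref{lem.chord} with $\alpha=0$ and by~\eqref{eq.M}, the function $M(1-\tau)\,\E_{1-\tau}(f\circ\Phi)$ is a positive series on $[0,1/2)$. It is holomorphic in the unit disc, so it is nonnegative on $[0,1)$. Thus $\E_k(f\circ\Phi)\ge0$ for $0<k\le1$, and this is obvious for $k>1$. By the theorems of Weierstrass and Riesz, there is a probability measure $\nu_{s,s'}$ on $X$ such that $\E_k(f\circ\Phi)=\int f\circ\theta\,d\nu_{s,s'}$ for all polynomials $f$.

For $\zeta=(u+k)\varpi_1+(v+k)\varpi_2$, set
\[
g(u,v)=F_\zeta(s)F_\zeta(s')-\int F_\zeta\,d\nu_{s,s'} .
\]
This function is entire, vanishes on $\N^2$, and satisfies $|g(u,v)|\le Ce^{C(|\Re u|+|\Re v|)}$ for some constant $C$. Carlson's theorem says that an entire function of exponential type which is bounded on the imaginary axis and vanishes on $\N$ is zero. Applying it in each variable in turn gives $g=0$, which is the first formula.

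Finally, the images of the measures $\nu_{\varepsilon s,\varepsilon s'}$ under $r\mapsto r/\varepsilon$ are all carried by $X$. Let $\nu^0_{s,s'}$ be a weak limit point as $\varepsilon\to0$. The second formula is the limit of the first one, written for $F_{\zeta/\varepsilon}$ at the points $\varepsilon s$ and $\varepsilon s'$.
\end{proof}

\end{document}
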